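\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[A short proof of the continuity of the time constant]{A short proof of the continuity of the time and isoperimetric constants in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

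\begin{abstract}
Garet, Marchand, Procaccia and Th\'eret proved that the time constant of first-passage percolation on $\Z^d$, with possibly infinite passage times, depends continuously on the law of these times. They also proved that the Cheeger constant and the Wulff shape of supercritical percolation on $\Z^2$ depend continuously on the parameter. We give short proofs of both theorems in full generality. The first follows from a finite-size criterion, which we verify by attaching the two ends of a fast crossing of a strip to the infinite cluster through two unexplored orthants. No bypass, truncation or bound on the length of geodesics is needed. The second theorem follows from the first, because the right-boundary distance differs by at most $4$ from a passage time on the dual lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $p_c(d)$ be the critical parameter of bond percolation on $\Z^d$. Above $p_c(d)$, exactly one open cluster is infinite, almost surely \cite{Grimmett}. This paper concerns two constants that describe this cluster at large scales, its isoperimetric constant and the time constant of a first-passage percolation on it. The two main theorems of Garet, Marchand, Procaccia and Th\'eret \cite{GMPT} say that both are continuous in the law of the environment. We recall these theorems and then explain our proofs. Formal definitions are postponed to Section~\ref{sec:def}.

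\subsection{The isoperimetric constant in dimension 2}

Take $d=2$ and $p>p_c(2)=1/2$. For a set $A$ of vertices, let $\partial A$ be the set of edges of the infinite cluster with exactly one endpoint in $A$. Following Biskup, Louidor, Procaccia and Rosenthal \cite{BLPR}, let $\varphi_n(p)$ be the minimum of $|\partial A|/|A|$ over the non-empty subsets $A$ of the giant component of $[-n,n]^2$ that contain at most half of its vertices. These authors proved that $n\varphi_n(p)$ has a deterministic limit, the Cheeger constant. They also proved that the minimizers, once rescaled and translated, approach a convex set $\widehat W_p$ of unit area, the normalized Wulff shape.

\begin{theorem}[{\cite[Theorem 1.1]{GMPT}}]\label{thm:iso}
Let $d=2$. The Cheeger constant $\lim_n n\varphi_n(p)$ is a continuous function of $p\in(p_c(2),1]$. So is $\widehat W_p$, for the Hausdorff distance.
\end{theorem}

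\subsection{The time constant in dimension $d\ge2$}

Give the edges of $\Z^d$ independent passage times with a common law $G$ on $[0,+\infty]$. We call $G$ \emph{admissible} if $G([0,+\infty))>p_c(d)$. The time needed to go from $0$ to $nx$, when it is finite, is then close to $n\mu_G(x)$, where $\mu_G$ is a semi-norm called the time constant. With infinite passage times allowed, $\mu_G$ was constructed by Garet and Marchand \cite{GM04} under a moment condition, and by Cerf and Th\'eret \cite{CT} in general. We write $G_n\overset{d}{\to}G$ for weak convergence on the compact space $[0,+\infty]$.

\begin{theorem}[{\cite[Theorem 1.2]{GMPT}}]\label{thm:time}
If $G$ and $G_n$, $n\in\N$, are admissible and $G_n\overset{d}{\to}G$, then
\[
\lim_{n\to\infty}\ \sup_{\|x\|_2=1}|\mu_{G_n}(x)-\mu_G(x)|=0 .
\]
\end{theorem}

For finite passage times this is due to Cox and Kesten \cite{Cox,CK,Kesten}. We do not use their theorem, so it is proved again here. The next statement is the key intermediate result of \cite{GMPT}. For us it is just a special case of Theorem~\ref{thm:time}.

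\begin{coro}
Let $t$ have an admissible law $G$, and let $G^K$ be the law of $\min(t,K)$. Then $\mu_{G^K}(x)\to\mu_G(x)$ as $K\to\infty$, for every $x$.
\end{coro}

Later work has been quantitative. For the chemical distance, Dembin \cite{Dembin} obtained a modulus of continuity in $p$, and Cerf and Dembin \cite{CD} proved Lipschitz continuity away from $p_c(d)$ by a multiscale renormalization; they also sketch an extension to general laws. Can, Nakajima and Nguyen \cite{CNN} found a simpler route to a Lipschitz bound, along the families $pF+(1-p)\delta_{+\infty}$, using Russo's formula and greedy lattice animals. See \cite{GP,DG} for other graphs and for continuum percolation. Our argument covers arbitrary weakly convergent sequences, but it gives no modulus of continuity.

\subsection{Idea of the proofs}

Since $\mu_G$ is an infimum of expectations, the difficulty in Theorem~\ref{thm:time} is lower semicontinuity. The method of \cite{GMPT} is to take a geodesic for one law and repair it for another, by building bypasses around the edges that have become too slow. This calls for a coarse graining of two coupled percolations, surgery along the boundaries of bad clusters, and estimates on lattice animals and on the length of geodesics. The proofs in \cite{Dembin,CD,CNN} also rest on bypasses.

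We never repair a path. Instead, we certify a lower bound on the time constant by an event in a finite box, which says that no path from the center to the boundary is much faster than $\mu_G$ predicts. This event consists of finitely many strict inequalities. If it is likely under $G$, it is therefore likely under $G_n$, and a Peierls argument shows that $\mu_{G_n}$ is almost as large as $\mu_G$.

It remains to see that the event is likely under $G$. The shape theorem rules out fast paths whose two ends lie in the infinite cluster of the edges with time at most $M$, but it says nothing about other endpoints. Our main observation is that a fast path contains a fast crossing of a strip, and that such a crossing can be found without examining the half-spaces on either side. Each of its ends is the apex of an unexplored orthant, so both ends lie in the infinite cluster with conditional probability bounded below. Hence fast crossings are unlikely.

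For Theorem~\ref{thm:iso}, we show that the norm of \cite{BLPR} is itself a time constant. No second renormalization is needed.

Several ingredients are borrowed. The Peierls step is a form of the block argument that Grimmett and Kesten \cite{GK} and Kesten \cite{Kesten} used for lower large deviations. Garet and Marchand \cite{GM07} carried out that argument for the chemical distance, with crossings between supporting hyperplanes, and theirs is the closest precedent for Section~\ref{sec:renorm}. Joining a vertex to infinity through an unexplored region is a familiar device in percolation; see for instance \cite{CCN}. Our proof of upper semicontinuity is a condensed version of the one in \cite{GMPT}, which follows \cite{CK}. The reduction of Theorem~\ref{thm:iso} to first-passage percolation is an idea of Yao \cite[Proposition 1.6 and Remark 1.7]{Yao}, who identified the two norms for site percolation on the triangular lattice and noted that continuity follows. We prove the identity for bond percolation on $\Z^2$, by a pathwise inequality.

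Section~\ref{sec:def} contains the definitions and the results we quote, all of which predate \cite{GMPT}. The finite-size criterion is established in Section~\ref{sec:renorm}. Theorem~\ref{thm:time} is proved in Section~\ref{sec:time}, and Theorem~\ref{thm:iso} in Section~\ref{sec:iso}.

\section{Definitions and preliminary results}\label{sec:def}

\subsection{Passage times and coupling}\label{sec:coupling}

Let $(u(e))$ be independent uniform variables on $(0,1)$, indexed by the edges of $\Z^d$. For every law $G$ on $[0,+\infty]$, set
\[
t_G(e)=\inf\{s\in[0,+\infty]: G([0,s])\ge u(e)\}.
\]
Then $t_G(e)\le s$ if and only if $u(e)\le G([0,s])$, so the $t_G(e)$ are independent with law $G$. Weak convergence implies that quantile functions converge outside a countable set. Thus, if $G_n\overset{d}{\to}G$, then almost surely
\begin{equation}\label{eq:coupling}
t_{G_n}(e)\longrightarrow t_G(e)\quad\text{in $[0,+\infty]$, for every edge $e$.}
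\end{equation}
The time $T_G(\gamma)$ of a path $\gamma$ is the sum of the times of its edges, and $T_G(x,y)$ is the infimum of $T_G(\gamma)$ over the paths from $x$ to $y$. This infimum may be restricted to self-avoiding paths.

When an infinite cluster $\cC$ has been specified, $\wt x$ denotes its vertex closest to $x$ for $\|\cdot\|_1$, with ties broken lexicographically. In particular $\wt x=x$ for $x\in\cC$.

\subsection{Definition and properties of the time constant}

We use the following facts about one fixed law. They are Theorems 1, 3(i) and 4 of \cite{CT}, together with the moment bound for regularized times, which is deduced there from \cite{AP}.

\begin{prop}[\cite{CT}]\label{prop:CT}
Let $G$ be admissible. There is a function $\mu_G$ on $\R^d$, either a norm or identically zero, with the following properties. Let $M<\infty$ satisfy $G([0,M])>p_c(d)$, and let $\cC$ be the infinite cluster of $\{e:t_G(e)\le M\}$.
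\begin{itemize}
\item[(a)] For every $x\in\Z^d$, the variable $T_G(\wt 0,\wt x)$ is integrable.
\item[(b)] Almost surely, $T_G(\wt0,\wt x)-\mu_G(x)=o(\|x\|_1)$ as $x\to\infty$ in $\Z^d$.
\item[(c)] For every $x\in\Z^d$, the law of $T_G(0,nx)/n$ converges to
\[
\theta_G^2\,\delta_{\mu_G(x)}+(1-\theta_G^2)\,\delta_{+\infty},
\]
where $\theta_G>0$ is the probability that $0$ lies in the infinite cluster of the edges with finite time.
\end{itemize}
\end{prop}

\subsection{Facts from Bernoulli percolation}\label{sec:perco}

Let $\theta_p$ be the probability that $0$ lies in the infinite cluster at parameter $p$. By the Harris--FKG inequality, two given vertices both lie in this cluster with probability at least $\theta_p^2$. In Section~\ref{sec:iso} we use two more classical facts. The function $\theta_p$ is continuous on $(p_c(d),1]$ \cite[Chapter 8]{Grimmett}. For $d=2$ and $p>1/2$, almost surely every bounded set is surrounded by an open circuit \cite[Chapter 11]{Grimmett}. We also need to know that orthants percolate.

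\begin{prop}[Grimmett and Marstrand \cite{GrM}]\label{prop:orthant}
If $p>p_c(d)$, then with positive probability there is an infinite open self-avoiding path from $0$ in $\{0,1,2,\dots\}^d$.
\end{prop}

In its usual form \cite[Theorem 7.2]{Grimmett}, their theorem says that if $F\subset\Z^d$ is infinite and connected with $p_c(F)<1$, and if $p>p_c(d)$, then $p>p_c(2kF+[-k,k]^d)$ for some $k$. When $F$ is the orthant, $2kF+[-k,k]^d$ is a translate of the orthant, and the proposition follows.

\subsection{Definition of the Cheeger constant}

Let $d=2$ and $p>1/2$, and let $\cC$ be the infinite open cluster. Consider a path $r=(x_0,\dots,x_n)$ with distinct endpoints, not necessarily self-avoiding. For $0<i<n$, turn counterclockwise around $x_i$ from the edge $(x_i,x_{i-1})$ to the edge $(x_i,x_{i+1})$, making a full turn if they coincide. The oriented edges out of $x_i$ met strictly in between are the \emph{right-boundary edges} at step $i$. Let $\partial^+r$ be the set of right-boundary edges at all steps, and let $\mathbf b(r)$ be the number of its open elements.

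The path $r$ is \emph{right-most} if it uses each oriented edge at most once, and uses no edge of $\partial^+r$ in either orientation. For distinct $x,y\in\cC$, let $b(x,y)$ be the minimum of $\mathbf b(r)$ over the open right-most paths from $x$ to $y$, and set $b(x,x)=0$.

\begin{prop}[{\cite[Theorems 1.4, 1.6 and 2.1]{BLPR}}]\label{prop:BLPR}
There is a norm $\beta_p$ on $\R^2$ such that $b([0],[nx])/n\to\beta_p(x)$ almost surely for every $x$. Here $[y]$ is a vertex of $\cC$ closest to $y$ for $\|\cdot\|_\infty$, with ties broken at random. Moreover, almost surely,
\begin{equation}\label{eq:variational}
\lim_{n\to\infty}n\varphi_n(p)=\frac1{\sqrt2\,\theta_p}\,\inf_\lambda\ \len_{\beta_p}(\lambda),
\end{equation}
where $\lambda$ ranges over the Jordan curves enclosing unit area and $\len_{\beta_p}$ is length measured in the norm $\beta_p$.
\end{prop}

As in \cite{GMPT}, the Cheeger constant enters the proof only through \eqref{eq:variational}. The Wulff shape and its normalization are
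\begin{equation}\label{eq:wulff}
W_p=\{x\in\R^2: x\cdot v\le\beta_p(v)\text{ for all }v\in\R^2\},\qquad
\widehat W_p=\frac{W_p}{\sqrt{\Leb(W_p)}}.
\end{equation}

\section{Renormalization}\label{sec:renorm}

Throughout this section, $G$ is a fixed admissible law for which $\mu=\mu_G$ is a norm. We fix $M$ and $\cC$ as in Proposition~\ref{prop:CT}, and constants $0<\kappa'\le\kappa$ such that
\[
\kappa'\|x\|_\infty\le\mu(x)\le\kappa\|x\|_\infty\qquad\text{for all }x\in\R^d.
\]

\subsection{Definition of good boxes}

For integers $m,N\ge1$ and a site $\bi\in\Z^d$, put
\[
B(\bi)=N\bi+\{0,\dots,N-1\}^d,\qquad B'(\bi)=\bigcup_{\|\bj-\bi\|_\infty\le m}B(\bj).
\]

\begin{defi}\label{def:good}
Let $H$ be a law on $[0,+\infty]$. The site $\bi$ is \emph{$H$-good} if, for every $\bj$ with $\|\bj-\bi\|_\infty=m$, every self-avoiding path $\gamma$ in $B'(\bi)$ from $B(\bi)$ to $B(\bj)$ satisfies
\begin{equation}\label{eq:good}
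T_H(\gamma)>N\bigl(\mu(\bj-\bi)-7\kappa\bigr).
\end{equation}
Otherwise $\bi$ is \emph{$H$-bad}.
\end{defi}

The right-hand side of \eqref{eq:good} always involves the time constant of $G$, whatever $H$ is.

\subsection{Probabilistic estimates}

We first restate the shape theorem for pairs of points of $\cC$.

\begin{lemma}\label{lem:pairs}
Fix $m$, and let $E_N$ be the event that
\[
T_G(y,z)\ge\mu(z-y)-4\kappa N\qquad\text{for all }y,z\in\cC\cap B'(\bo).
\]
Then $\PP(E_N)\to1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
There are $(2m+1)^d$ corners $a=N\bi$ with $\|\bi\|_\infty\le m$, a number that does not depend on $N$. By Proposition~\ref{prop:CT}(b) and translation invariance, with probability tending to $1$ we have $|T_G(\wt a,y)-\mu(y-a)|\le\kappa N$ for all these corners and all $y\in\cC\cap B'(\bo)$. On this event, take $y,z\in\cC\cap B'(\bo)$ and let $a$ be the corner of the box containing $y$. Since $\mu(y-a)\le\kappa N$,
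\begin{align*}
T_G(y,z)\ge T_G(\wt a,z)-T_G(\wt a,y)&\ge\mu(z-a)-\mu(y-a)-2\kappa N\\
&\ge\mu(z-y)-4\kappa N.\qedhere
\end{align*}
\end{proof}

The next lemma removes the restriction on the endpoints. It is the main step of the paper.

\begin{lemma}\label{lem:good}
For fixed $m$, $\PP(\bo\text{ is $G$-bad})\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
It suffices to fix $\bj$ with $\|\bj\|_\infty=m$ and to show that, with probability tending to $1$, no path violates \eqref{eq:good} for the pair $(\bo,\bj)$. We may assume $\mu(\bj)\ge7\kappa$, since otherwise \eqref{eq:good} always holds. By the Hahn--Banach theorem, there is a linear form $f$ with $f(\bj)=\mu(\bj)$ and $|f|\le\mu$. The half-spaces
\[
\Pi^-=\{x\in\Z^d:f(x)\le\kappa N\},\qquad \Pi^+=\{x\in\Z^d:f(x)\ge N\mu(\bj)-\kappa N\}
\]
are disjoint, and contain $B(\bo)$ and $B(\bj)$ respectively. Call an edge \emph{outer} if both its endpoints lie in $\Pi^-$ or both lie in $\Pi^+$. A \emph{fast crossing} is a self-avoiding path $\gamma$ in $B'(\bo)$ from $\Pi^-$ to $\Pi^+$ that uses no outer edge and satisfies $T_G(\gamma)\le N(\mu(\bj)-7\kappa)$.

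A path that violates \eqref{eq:good} contains a fast crossing: stop it at its first visit to $\Pi^+$, and start it at its last earlier visit to $\Pi^-$. So let $A$ be the event that a fast crossing exists; we show that $\PP(A)\to0$. On $A$, let $y\in\Pi^-$ and $z\in\Pi^+$ be the endpoints of the first fast crossing in some deterministic order. Since $\mu(z-y)\ge f(z-y)\ge N(\mu(\bj)-2\kappa)$, we have
\begin{equation}\label{eq:fast}
T_G(y,z)\le\mu(z-y)-5\kappa N.
\end{equation}

Write $f(x)=\sum_l f_lx_l$, and choose signs $s_l\in\{-1,1\}$ with $s_lf_l\ge0$. Then $f\ge0$ on the orthant $Q=\{x\in\Z^d:s_lx_l\ge0\text{ for all }l\}$, so that
\[
y-Q\subset\Pi^-\qquad\text{and}\qquad z+Q\subset\Pi^+.
\]
These two orthants are disjoint and contain only outer edges, whereas $A$, $y$ and $z$ are determined by the times of the edges that are not outer. Condition on the latter times, on the event $A$. By Proposition~\ref{prop:orthant} and lattice symmetry, each of $y$ and $z$ is joined to infinity in its own orthant by edges with $t_G\le M$, independently, with a probability $\eta>0$ that depends only on $d$ and $G([0,M])$. If both connections occur, then $y,z\in\cC$ by uniqueness of the infinite cluster, and \eqref{eq:fast} shows that $E_N$ fails. Therefore
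\[
\eta^2\,\PP(A)\le1-\PP(E_N),
\]
and the right-hand side tends to $0$ by Lemma~\ref{lem:pairs}.
\end{proof}

\subsection{The finite-size criterion}

\begin{lemma}\label{lem:criterion}
Let $m$ be so large that $\eps_m=8\kappa/(\kappa'm)<1$. There is $\rho=\rho(d,m)>0$ such that, for every $N$ and every admissible law $H$,
\[
\PP(\bo\text{ is $H$-bad})\le\rho\quad\Longrightarrow\quad \mu_H(x)\ge(1-\eps_m)\,\mu(x)\ \text{ for all }x\in\Z^d.
\]
\end{lemma}

\begin{proof}
Set $L=(2m+1)^d$ and $\rho=(4L)^{-mL}$. A \emph{chain} of length $k$ is a sequence of distinct sites $\bi_0=\bo,\bi_1,\dots,\bi_k$ with $\|\bi_{l+1}-\bi_l\|_\infty=m$ for all $l<k$. There are at most $L^k$ chains of length $k$.

If at least $k/m$ of the sites $\bi_0,\dots,\bi_{k-1}$ are $H$-bad, then at least $k/(mL)$ of these bad sites lie in a single class modulo $(2m+1)\Z^d$. Distinct sites in one class have disjoint boxes $B'$, so their states are independent. By a union bound over chains and over subsets of $\{0,\dots,k-1\}$, this happens for some chain of length $k$ with probability at most
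\[
L^k\,2^k\rho^{k/(mL)}=2^{-k}.
\]
By the Borel--Cantelli lemma, there is almost surely a $k_0$ such that, in every chain of length $k\ge k_0$, fewer than $k/m$ of the sites $\bi_0,\dots,\bi_{k-1}$ are $H$-bad.

Let $\gamma$ be a self-avoiding path from $0$ to a vertex $y$. We extract a chain from it, starting with $\bi_0=\bo$. Given $\bi_l$, follow $\gamma$ from its \emph{last} visit to $B(\bi_l)$ until it first enters a box $B(\bj)$ with $\|\bj-\bi_l\|_\infty=m$. Call this piece $\gamma_l$ and set $\bi_{l+1}=\bj$. If $\gamma$ ends without entering such a box, set $k=l$ and stop. The times of the last visits increase strictly, so the sites $\bi_l$ are distinct. The pieces $\gamma_l$ are edge-disjoint, $\gamma_l$ lies in $B'(\bi_l)$, and $\|y-N\bi_k\|_\infty\le mN$. In particular $\|y\|_\infty\le(k+1)mN$. Once $\|y\|_\infty$ is large enough, we thus have $k\ge k_0$ for every choice of $\gamma$.

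Consider the sum $S=\sum_{l<k}\mu(\bi_{l+1}-\bi_l)$. Each of its terms lies between $\kappa'm$ and $\kappa m$, so $8\kappa k\le\eps_mS$. The triangle inequality gives $NS\ge\mu(N\bi_k)\ge\mu(y)-\kappa mN$. Apply \eqref{eq:good} to $\gamma_l$ when $\bi_l$ is $H$-good, and discard the other pieces. This gives
\begin{align*}
T_H(\gamma)\ge N\Bigl(S-\frac km\,\kappa m-7\kappa k\Bigr)&\ge(1-\eps_m)\,NS\\
&\ge(1-\eps_m)\bigl(\mu(y)-\kappa mN\bigr).
\end{align*}
Hence, for $x\in\Z^d\setminus\{0\}$, almost surely $\liminf_n T_H(0,nx)/n\ge(1-\eps_m)\mu(x)$. By Proposition~\ref{prop:CT}(c), the limit law of $T_H(0,nx)/n$ has an atom at $\mu_H(x)$, and the lemma follows.
\end{proof}

\section{Continuity of the time constant, proof of Theorem~\ref{thm:time}}\label{sec:time}

Let $G_n\overset{d}{\to}G$ be admissible laws, and fix $x\in\Z^d\setminus\{0\}$.

\subsection{Lower bound}

We show that $\liminf_n\mu_{G_n}(x)\ge\mu_G(x)$. This is clear if $\mu_G=0$, so assume that $\mu_G$ is a norm. Take $m$ and $\rho$ as in Lemma~\ref{lem:criterion}. By Lemma~\ref{lem:good}, we can fix $N$ such that $\PP(\bo\text{ is $G$-bad})<\rho$.

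Definition~\ref{def:good} imposes finitely many strict lower bounds on finite sums of passage times, and addition is continuous on $[0,+\infty]$. By \eqref{eq:coupling}, almost surely, if $\bo$ is $G$-good then it is $G_n$-good for all large $n$. Fatou's lemma gives
\[
\limsup_{n\to\infty}\PP(\bo\text{ is $G_n$-bad})\le\PP(\bo\text{ is $G$-bad})<\rho.
\]
By Lemma~\ref{lem:criterion}, $\mu_{G_n}(x)\ge(1-\eps_m)\mu_G(x)$ for all large $n$. It remains to let $m\to\infty$.

\subsection{Upper bound}

We show that $\limsup_n\mu_{G_n}(x)\le\mu_G(x)$. As in \cite[Lemmas 2.11 and 5.1]{GMPT}, we regularize all the laws with one cluster. Choose $p$ and $M<\infty$ such that $p_c(d)<p<G([0,M))$. Since $[0,M)$ is open in $[0,+\infty]$, we have $G_n([0,M])\ge p$ for all large $n$. In this subsection, $\cC$ is the infinite cluster of $\{e:u(e)\le p\}$, and the points $\wt y$ are taken in this cluster.

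Let $H$ be any law with $H([0,M])\ge p$. Every edge of $\cC$ has $t_H\le M$, so
\[
X_k^H:=T_H(\wt0,\wt{kx})\le MD_k,
\]
where $D_k$ is the graph distance in $\cC$ from $\wt0$ to $\wt{kx}$. The variable $D_k$ is integrable, by Proposition~\ref{prop:CT}(a) for the law $p\delta_1+(1-p)\delta_{+\infty}$. By Kingman's subadditive ergodic theorem, $X^H_k/k$ converges almost surely to the finite constant $\inf_k\EE[X_k^H]/k$. Moreover $X_k^H=T_H(0,kx)$ on the event $\{0,kx\in\cC\}$, which has probability at least $\theta_p^2$. This constant is therefore an atom of the limit law in Proposition~\ref{prop:CT}(c), which means that
\begin{equation}\label{eq:inf}
\mu_H(x)=\inf_{k\ge1}\frac{\EE[X_k^H]}{k}.
\end{equation}

By \eqref{eq:coupling}, almost surely $T_{G_n}(\gamma)\to T_G(\gamma)$ for every path $\gamma$. Taking the infimum over paths from $\wt 0$ to $\wt{kx}$ gives $\limsup_nX_k^{G_n}\le X_k^G$. We now use \eqref{eq:inf} and the reverse Fatou lemma, with the dominating variable $MD_k$. For every $k$,
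\[
\limsup_{n\to\infty}\mu_{G_n}(x)\le\limsup_{n\to\infty}\frac{\EE[X_k^{G_n}]}k\le\frac{\EE[X_k^G]}k .
\]
By \eqref{eq:inf} again, the infimum over $k$ of the right-hand side is $\mu_G(x)$.

\subsection{Uniformity in the direction}

We have shown that $\mu_{G_n}\to\mu_G$ on $\Z^d$, hence on $\mathbb Q^d$ by homogeneity. The semi-norm $\mu_{G_n}$ is Lipschitz for $\|\cdot\|_1$, with constant its largest value on the $d$ coordinate vectors. These constants are bounded in $n$, so the convergence is uniform on compact sets. This proves Theorem~\ref{thm:time}.\qed

\section{Continuity of the Cheeger constant, proof of Theorem~\ref{thm:iso}}\label{sec:iso}

Let $d=2$ and $p>1/2$, and let $\cC$ be the infinite open cluster. The vertices of the dual lattice are the points $x^*=x+(\frac12,\frac12)$, $x\in\Z^2$. Give a dual edge time $1$ if it crosses an open edge and time $0$ otherwise, and let $T^*$ be the resulting passage time. This is first-passage percolation on a copy of $\Z^2$, with the admissible law
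\[
F_p=p\delta_1+(1-p)\delta_0.
\]

\begin{lemma}\label{lem:dual}
Almost surely, $|b(x,y)-T^*(x^*,y^*)|\le4$ for all distinct $x,y\in\cC$.
\end{lemma}

\begin{proof}
Write $\tau=T^*(x^*,y^*)$.

\emph{Step (i): $b(x,y)\ge\tau-4$.} Let $r=(x_0,\dots,x_n)$ be a path from $x$ to $y$, and let $c_i$ be the center of the unit square to the right of $(x_{i-1},x_i)$. Turning counterclockwise around $x_i$ leads from $c_i$ to $c_{i+1}$, along dual edges that cross exactly the right-boundary edges at step $i$. After concatenating these pieces and erasing loops, we obtain a self-avoiding dual path from $c_1$ to $c_n$ that crosses only edges of $\partial^+r$. Its time is at most $\mathbf b(r)$. Since $c_1$ is within two dual steps of $x^*$, and $c_n$ is within two dual steps of $y^*$, we get $\tau\le\mathbf b(r)+4$.

\emph{Step (ii): $b(x,y)+b(y,x)\le2\tau$.} Let $\pi$ be a dual path from $x^*$ to $y^*$ with time $\tau$. Choose an open circuit $\Gamma$ with $x$, $y$ and $\pi$ in its interior. Let $K_0$ consist of the vertices and edges of $\cC$ that lie on or inside $\Gamma$. An infinite open path starting inside $\Gamma$ must meet $\Gamma$, so $K_0$ is a finite connected plane graph that contains $\Gamma$.

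Among the sets of edges of $K_0$ that are all crossed by $\pi$, choose a maximal one, $R$, whose removal leaves $K_0$ connected. Let $K$ be the remaining graph, which has the same vertices as $K_0$. Then $|R|\le\tau$ and $\Gamma\subset K$. By maximality, every edge of $K$ crossed by $\pi$ is a bridge of $K$, and so has the same face on both sides. Hence $x^*$ and $y^*$ lie in the same face $\Phi$ of $K$, and $\Phi$ is inside $\Gamma$. The open segments from $x^*$ to $x$ and from $y^*$ to $y$ avoid $K$, so $x$ and $y$ lie on the boundary of $\Phi$.

Since $K$ is connected, the boundary of $\Phi$ is traced by a single closed walk with $\Phi$ on its right. On arriving at $v$ from $v'$, this walk leaves by the first edge of $K$ that follows $(v,v')$ counterclockwise. It uses each oriented edge at most once, and passes each corner of $\Phi$ exactly once. Its right-boundary edges at a given step are the lattice edges that point into the corner passed at that step. Consequently, no right-boundary edge belongs to $K$, and no oriented edge is a right-boundary edge at two different steps. An open right-boundary edge starts at a vertex of $\cC$ and has its interior in $\Phi$. It therefore belongs to $K_0$, and hence to $R$.

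Cut the closed walk at one visit to $x$ and at one visit to $y$. We obtain open right-most paths $r$ from $x$ to $y$ and $r'$ from $y$ to $x$. Each edge of $R$ has two orientations, so $\mathbf b(r)+\mathbf b(r')\le2|R|\le2\tau$.

Finally, Step (i) applied to $(y,x)$ gives $b(y,x)\ge\tau-4$. With Step (ii), this yields $b(x,y)\le\tau+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $x\in\Z^2\setminus\{0\}$. By Propositions~\ref{prop:BLPR} and~\ref{prop:CT}(c), where now $\theta_{F_p}=1$,
\[
\frac{b([0],[nx])}n\longrightarrow\beta_p(x)\qquad\text{and}\qquad\frac{T^*(0^*,(nx)^*)}n\longrightarrow\mu_{F_p}(x)
\]
in probability. By Lemma~\ref{lem:dual}, the two quotients differ by at most $4/n$ on the event $\{0,nx\in\cC\}$, which has probability at least $\theta_p^2$. The limits are therefore equal. By homogeneity and continuity, $\beta_p=\mu_{F_p}$ on $\R^2$.

Fix $\eps\in(0,1)$. We have $F_q\overset{d}{\to}F_p$ as $q\to p$, and $\beta_p$ is a norm. Theorem~\ref{thm:time} thus gives
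\begin{equation}\label{eq:sandwich}
(1-\eps)\beta_p\le\beta_q\le(1+\eps)\beta_p
\end{equation}
for all $q$ close enough to $p$. The same inequalities then hold for the lengths of any curve, and so for the infima in \eqref{eq:variational}. Since $\theta_p$ is continuous and positive on $(1/2,1]$, the Cheeger constant is continuous.

By \eqref{eq:wulff} and \eqref{eq:sandwich}, we also have $(1-\eps)W_p\subset W_q\subset(1+\eps)W_p$. The ratio $\sqrt{\Leb(W_q)/\Leb(W_p)}$ therefore lies in $[1-\eps,1+\eps]$. With $c=(1+\eps)/(1-\eps)$, we obtain
\[
c^{-1}\widehat W_p\subset\widehat W_q\subset c\,\widehat W_p .
\]
The Hausdorff distance between $\widehat W_p$ and $\widehat W_q$ is thus at most $(c-1)\max_{x\in\widehat W_p}\|x\|_2$, which tends to $0$ with $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996), 1036--1048.

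\bibitem{BLPR} M. Biskup, O. Louidor, E. B. Procaccia and R. Rosenthal. Isoperimetry in two-dimensional percolation. \emph{Comm. Pure Appl. Math.} 68 (2015), 1483--1531. arXiv:1211.0745.

\bibitem{CNN} V. H. Can, S. Nakajima and V. Q. Nguyen. Lipschitz-continuity of time constant in generalized first-passage percolation. arXiv:2312.03550.

\bibitem{CD} R. Cerf and B. Dembin. The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$. \emph{Ann. Probab.} 50 (2022). arXiv:2101.11858.

\bibitem{CT} R. Cerf and M. Th\'eret. Weak shape theorem in first passage percolation with infinite passage times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1351--1381. arXiv:1404.4539.

\bibitem{CCN} J. T. Chayes, L. Chayes and C. M. Newman. Bernoulli percolation above threshold: an invasion percolation analysis. \emph{Ann. Probab.} 15 (1987), 1272--1287.

\bibitem{Cox} J. T. Cox. The time constant of first-passage percolation on the square lattice. \emph{Adv. in Appl. Probab.} 12 (1980), 864--879.

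\bibitem{CK} J. T. Cox and H. Kesten. On the continuity of the time constant of first-passage percolation. \emph{J. Appl. Probab.} 18 (1981), 809--819.

\bibitem{Dembin} B. Dembin. Regularity of the time constant for a supercritical Bernoulli percolation. \emph{ESAIM Probab. Stat.} 25 (2021). arXiv:1803.03141.

\bibitem{DG} K. Dubin and C. Gorski. Lipschitz continuity of the time constant for continuum percolation. arXiv:2605.31568.

\bibitem{GM04} O. Garet and R. Marchand. Asymptotic shape for the chemical distance and first-passage percolation on the infinite Bernoulli cluster. \emph{ESAIM Probab. Stat.} 8 (2004), 169--199.

\bibitem{GM07} O. Garet and R. Marchand. Large deviations for the chemical distance in supercritical Bernoulli percolation. \emph{Ann. Probab.} 35 (2007), 833--866. arXiv:math/0409317.

\bibitem{GMPT} O. Garet, R. Marchand, E. B. Procaccia and M. Th\'eret. Continuity of the time and isoperimetric constants in supercritical percolation. \emph{Electron. J. Probab.} 22 (2017). Statement numbers refer to arXiv:1512.00742.

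\bibitem{GP} C. Gorski and E. B. Procaccia. Chemical distance in graphs of polynomial growth. arXiv:2507.09120.

\bibitem{Grimmett} G. Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{GK} G. Grimmett and H. Kesten. First-passage percolation, network flows and electrical resistances. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 335--366.

\bibitem{GrM} G. Grimmett and J. M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

\bibitem{Kesten} H. Kesten. Aspects of first passage percolation. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\bibitem{Yao} C.-L. Yao. Limit of the Wulff crystal when approaching criticality for isoperimetry in 2D percolation. arXiv:2303.04401.

\end{thebibliography}

\end{document}
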